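\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\lap}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\msx}{{\mathcal X}}
\newcommand{\mcs}{{\mathcal S}}
\newcommand{\dive}{\operatorname{div}}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title[The Calder\'on problem at high frequency]{An Elementary Proof of Uniqueness in the Anisotropic Calder\'on Problem at High Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Uhlmann and Wang that, on a simply connected compact manifold with non-positive curvature and strictly convex boundary, the Dirichlet-to-Neumann map at one large frequency determines the potential. The proof rests on integration by parts, an orthogonal projection and a comparison of lengths. It uses no microlocal analysis and assumes nothing about the geodesic ray transform.
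\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a compact Riemannian manifold of dimension $n\geq 2$ with smooth boundary, and write $\lap_g$ for its non-negative Laplacian. By $C_0^\infty(M)$ we mean the smooth complex valued functions that vanish near $\p M$. Given $V\in C_0^\infty(M)$ and a frequency $\la>0$, the problem
\begin{equation}\label{eq-dir}
(\lap_g+V-\la^2)u=0 \text{ in } M,\qquad u=f \text{ on } \p M
\end{equation}
has exactly one smooth solution for each $f\in C^\infty(\p M)$, provided that $\la^2$ is not a Dirichlet eigenvalue of $\lap_g+V$. The Dirichlet-to-Neumann map is then $\La f=\p_\nu u$, with $\nu$ the outer unit normal. The purpose of this note is to give an elementary proof of the following result, which for $n=3$ is the main theorem of Uhlmann and Wang \cite{UW}.

\begin{theorem}\label{thm-main}
Assume that $(M,g)$ is simply connected, that $\p M$ is strictly convex and that the sectional curvatures are non-positive. For $V,\tilde V\in C_0^\infty(M)$ there is $\la_0>0$ with the following property. If $\la\geq\la_0$, if $\la^2$ is a Dirichlet eigenvalue of neither $\lap_g+V$ nor $\lap_g+\tilde V$, and if the corresponding maps $\La,\tilde\La$ agree at this one frequency, then $V=\tilde V$.
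\end{theorem}

As in \cite[Sections 2 and 10]{UW}, the threshold depends on the potentials. Our $\la_0$ is determined by $(M,g)$ and by upper bounds for $|V|_{C^0}$, $|\tilde V|_{C^0}$ and $|W|_{C^2}/\|W\|_{L^2}$, where $W=\tilde V-V$. So the uniformity over classes of potentials noted in \cite{UW} is retained.

For the Euclidean metric and $n\geq3$, uniqueness at any frequency goes back to Sylvester and Uhlmann \cite{SyUh}, and their method was carried over to certain conformal products in \cite{DKSU}. The proof in \cite{UW} is based on semiclassical parametrices for the resolvent and for $\La$, stationary phase, and a stability theorem for the geodesic ray transform. Ma, Sahoo and Salo \cite{MSS} found a more direct argument, valid on all simple manifolds, and theirs is the work closest to this note. They correct geometrical optics solutions by means of a resolvent estimate, which they prove with the semiclassical calculus, an escape function and G{\aa}rding's inequality. They conclude by quoting the stable invertibility of the normal operator of the ray transform. Very recently, following the solution of the smooth anisotropic Calder\'on problem in \cite{OAI}, the potential was shown to be determined on every compact connected manifold at every frequency \cite{CJLT, CFKU}. These results are far stronger than Theorem \ref{thm-main}. Their proofs, by continuation of mixed Green kernels, are much longer, and we do not use them.

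From \cite{MSS} we keep the plan of inserting geometrical optics solutions into an integral identity. What we remove are the two substantial inputs of that plan. The microlocal resolvent estimate is replaced by one integration by parts against a multiplier of Morawetz type \cite{ML}. The theory of the ray transform, including the Pestov identity and the ellipticity of the normal operator, is replaced by the fact that geodesics minimize length, in an argument adapted from Croke \cite{Cr} and Ivanov \cite{Iv}. Both steps are proved in full. Apart from the solvability of the Dirichlet problem, we quote only the textbook geometry listed in Section \ref{sec-stra}.

\section{The strategy}\label{sec-stra}
We put $P=\lap_g+V-\la^2$ and $\tilde P=P+W$, and we write $\|\cdot\|$ for the norm of $L^2(M)$. The letter $C$ stands for constants that depend only on $(M,g)$ and on a bound for $|V|_{C^0}$ and $|\tilde V|_{C^0}$. The proof has three steps.

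{\bf Step 1:} In Section \ref{sec-sol} we show that any function $v$ lies within $C\la^{-1}\|Pv\|$ of a solution of $Pu=0$. Hence $\La=\tilde\La$ forces $W$ to be almost orthogonal to products of approximate solutions.

{\bf Step 2:} In Section \ref{sec-geo} we bound $\|W\|$ in terms of the integrals of $W$ over geodesics, by comparing lengths in the metrics $g$ and $(1\pm tW)^2g$.

{\bf Step 3:} In Section \ref{sec-proof} we apply Step 1 to spherical waves and find that these integrals are small. Together with Step 2 this gives
\begin{equation}\label{eq-key}
\|W\|^2\leq C\la^{-1/(n+2)}|W|_{C^2}^2,
\end{equation}
which is impossible for large $\la$ unless $W=0$.

Here is the geometry that we need, see \cite[Chapter 3]{PSU} and \cite[Chapter 6]{Pe}. A compact manifold is \emph{simple} if it is simply connected and has strictly convex boundary and no conjugate points. Non-positive curvature excludes conjugate points, so $(M,g)$ is simple. A \emph{chord} is a geodesic with both ends on the boundary.

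\begin{enumerate}
\item[(G1)] (Cartan--Hadamard.) In a simple manifold, every geodesic extends to a chord. Any two points are joined by a unique geodesic, which minimizes length and depends smoothly on its ends. In particular, polar normal coordinates at any point are global.

\item[(G2)] (Hessian comparison.) Fix an interior point $o\in M$. Since the curvature is non-positive, $\phi=\frac12\operatorname{dist}(o,\cdot)^2$ is smooth on $M$ and $\nabla^2\phi\geq g$.

\item[(G3)] (Openness.) Every smooth metric on $M$ that is $C^2$ close to $g$ is simple. Also, extending $g$ to a thin collar gives a simple manifold $M_1$ that contains $M$ in its interior. Indeed, in both cases the boundary and a smooth extension of $\phi$ remain uniformly strictly convex, so geodesics have uniformly bounded length. The curvature is at most a small positive number, so geodesics of such length have no conjugate points.

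\item[(G4)] (Santal\'o's formula.) For a simple metric on $M$, parametrize the chords $\gamma$ by their initial unit vectors $\xi$ at $\p M$ and put $d\mu=|\langle\xi,\nu\rangle|\,d\xi\,dS$. Then for continuous $F$,
\[
\int\Big(\int_\gamma F\,ds\Big)d\mu(\gamma)=|\mathbb S^{n-1}|\int_M F\,d\mathrm{vol}.
\]
The total mass of $\mu$ is a dimensional constant times the area of $\p M$.
\end{enumerate}

\section{Approximate and exact solutions}\label{sec-sol}
Let $H_0^2(M)$ be the space of $w\in H^2(M)$ with $w=\p_\nu w=0$ on $\p M$. It is the closure of $C_0^\infty(M)$ in $H^2(M)$.

\begin{lemma}\label{lm-mor}
There is $\la_1\geq1$, depending only on $(M,g)$ and a bound for $|V|_{C^0}$, such that $\la\|w\|\leq C\|Pw\|$ for all $\la\geq\la_1$ and $w\in H_0^2(M)$.
\end{lemma}
\begin{proof}
First let $w\in C_0^\infty(M)$ be real. Put $F=(\lap_g-\la^2)w$, $Z=\nabla\phi$, $m=\dive Z$ and $q=2Zw+mw$. The product rule gives $wq=\dive(w^2Z)$ and
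\[
\langle\nabla w,\nabla q\rangle=2\nabla^2\phi(\nabla w,\nabla w)+w\langle\nabla m,\nabla w\rangle+\dive(|\nabla w|^2Z).
\]
The divergences integrate to zero, so $\la$ drops out of the identity
\[
\int_M Fq=\int_M\langle\nabla w,\nabla q\rangle-\la^2wq=\int_M 2\nabla^2\phi(\nabla w,\nabla w)+w\langle\nabla m,\nabla w\rangle .
\]
With $N=\|F\|+\|w\|$, (G2) now yields $\|\nabla w\|^2\leq CN(\|\nabla w\|+N)$, and hence $\|\nabla w\|\leq CN$. Therefore
\[
\la^2\|w\|^2=\|\nabla w\|^2-\int_M Fw\leq CN^2 .
\]
This bound passes to complex $w$ by taking real and imaginary parts, and to $H_0^2(M)$ by density. Since $N\leq\|Pw\|+(1+|V|_{C^0})\|w\|$, the lemma follows for large $\la$.
\end{proof}

From now on $\la\geq\la_1$, with $\la_1$ chosen for both potentials, and $\la^2$ is not a Dirichlet eigenvalue for either of them. Let $\mcs$ and $\tilde\mcs$ be the closures in $L^2(M)$ of the smooth solutions of $Pu=0$ and $\tilde P\tilde u=0$. We use Green's formula in the bilinear form
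\begin{equation}\label{eq-green}
\int_M (uPw-wPu)=\int_{\p M}(w\,\p_\nu u-u\,\p_\nu w),\qquad u,w\in H^2(M).
\end{equation}
The next proof is the duality argument familiar from Runge approximation \cite{La}.

\begin{lemma}\label{lm-proj}
The orthogonal projection $u$ of $v\in C^\infty(M)$ onto $\mcs$ satisfies $\|v-u\|\leq C\la^{-1}\|Pv\|$. The same holds for $\tilde\mcs$ and $\tilde P$.
\end{lemma}
\begin{proof}
Put $z=v-u$, and let $w\in H^2(M)$ solve $Pw=\bar z$ with $w=0$ on $\p M$. If $u_f$ is the solution of \eqref{eq-dir}, then $z\perp u_f$ and \eqref{eq-green} give
\[
0=\int_M u_fPw=-\int_{\p M}f\,\p_\nu w .
\]
As $f$ is arbitrary, $w\in H_0^2(M)$. By $z\perp u$, \eqref{eq-green} and Lemma \ref{lm-mor},
\[
\|z\|^2=\int_M vPw=\int_M wPv\leq C\la^{-1}\|z\|\,\|Pv\| .\qedhere
\]
\end{proof}

\begin{prop}\label{prop-ide}
If $\La=\tilde\La$, then for all $v,\tilde v\in C^\infty(M)$,
\[
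\Big|\int_M Wv\tilde v\Big|\leq C\la^{-1}|W|_{C^0}\big(\|Pv\|\,\|\tilde v\|+\|v\|\,\|\tilde P\tilde v\|\big).
\]
\end{prop}
\begin{proof}
We begin with Alessandrini's identity \cite{Al}. Let $u,\tilde u$ be smooth with $Pu=\tilde P\tilde u=0$, and put $w=u_f-\tilde u$, where $f=\tilde u|_{\p M}$. Then $Pw=W\tilde u$, and $w\in H_0^2(M)$ because $\La=\tilde\La$. So \eqref{eq-green} gives $\int_M Wu\tilde u=0$. By continuity this holds for all $u\in\mcs$ and $\tilde u\in\tilde\mcs$. Taking for $u,\tilde u$ the projections of $v,\tilde v$, we get
\[
\int_M Wv\tilde v=\int_M W(v-u)\tilde v+\int_M Wu(\tilde v-\tilde u).
\]
It remains to apply Lemma \ref{lm-proj} and $\|u\|\leq\|v\|$.
\end{proof}

\section{Geodesic ray transform}\label{sec-geo}
For a chord $\sigma$ of $(M,g)$ put $\msx f(\sigma)=\int_\sigma f\,ds$. Injectivity of $\msx$ is a classical result that originates with Mukhometov, see \cite{Mu, Sha}. The device of using both metrics $(1\pm tf)^2g$ is due to Ivanov \cite[Section 4]{Iv}, who deduced injectivity from his theorem on local monotonicity of Finsler volume. We bypass that theorem by integrating a length inequality with Santal\'o's formula, as Croke \cite{Cr} did for boundary rigidity in a conformal class. This also produces an estimate.

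\begin{prop}\label{prop-ray}
For $f\in C_0^\infty(M)$ we have $\|f\|^2\leq C|f|_{C^2}\sup|\msx f|$.
\end{prop}
\begin{proof}
We may assume that $f$ is real and not identically zero. Put
\[
A=\sup|\msx f|,\qquad t=\pm\eps/|f|_{C^2},\qquad c=1+tf,\qquad g'=c^2g .
\]
By (G3) we can fix $\eps>0$, depending only on $(M,g)$, so that $c>0$ and $g'$ is simple. Write $L$ and $L'$ for length in $g$ and $g'$. Let $\gamma$ be a chord of $g'$, and let $\sigma$ be the chord of $g$ with the same ends. Each of the two curves is shortest for its own metric, so
\[
L'(\gamma)\leq L'(\sigma)=L(\sigma)+t\,\msx f(\sigma)\leq L(\gamma)+|t|A .
\]
Since $ds'=c\,ds$, this says that $\int_\gamma(1-c^{-1})\,ds'\leq|t|A$. We integrate over all $\gamma$, using (G4) for $g'$. The volume element of $g'$ is $c^n\,d\mathrm{vol}_g$, and the area of $\p M$ is the same for $g$ and $g'$. Hence
\[
\int_M tf(1+tf)^{n-1}\,d\mathrm{vol}_g=\int_M(1-c^{-1})c^n\,d\mathrm{vol}_g\leq C|t|A .
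\]
Now add the inequalities for the two signs of $t$. For real $s$ and $n\geq2$, the binomial formula gives $s(1+s)^{n-1}-s(1-s)^{n-1}\geq2s^2$. Thus $t^2\|f\|^2\leq C|t|A$, which is the claim.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}
Suppose that $\La=\tilde\La$ and $\la\geq\la_1$. Extend $W$ by zero to $M_1$. Fix a chord $\sigma$ of $M$ and prolong it to a chord of $M_1$, starting at $p\in\p M_1$ in the direction $\theta_0$. The prolongation does not return to $M$. Indeed, two points of $M$ are joined by a geodesic in $M$, and by (G1) this is the only geodesic joining them in $M_1$.

Let $(r,\theta)$ be polar normal coordinates at $p$, and write $d\mathrm{vol}_g=J\,dr\,d\theta$. Since $p\notin M$, the functions $r$, $\theta$ and $J>0$ are smooth on $M$, with bounds that are uniform in $p$. The function
\[
I(\theta)=\int W(r,\theta)\,dr,
\]
set equal to zero for directions that miss $M$, is smooth on the unit sphere at $p$. It satisfies $|I|_{C^1}\leq C|W|_{C^1}$ and $I(\theta_0)=\msx W(\sigma)$.

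From $|\nabla r|=1$ and $\lap_gr=-J^{-1}\p_rJ$ we obtain, for any smooth $a$,
\[
(\lap_g-\la^2)(e^{\pm i\la r}a)=e^{\pm i\la r}\big(\lap_ga\mp2i\la J^{-1/2}\p_r(J^{1/2}a)\big).
\]
For a smooth function $b$ on the sphere, take the spherical waves
\[
v=e^{i\la r}J^{-1/2}b(\theta),\qquad \tilde v=e^{-i\la r}J^{-1/2}.
\]
For both of them the term of order $\la$ vanishes, so $\|v\|+\|Pv\|\leq C|b|_{C^2}$ and $\|\tilde v\|+\|\tilde P\tilde v\|\leq C$. Moreover $v\tilde v\,d\mathrm{vol}_g=b(\theta)\,dr\,d\theta$. Proposition \ref{prop-ide} therefore reads
\[
\Big|\int b(\theta)I(\theta)\,d\theta\Big|\leq C\la^{-1}|b|_{C^2}|W|_{C^0}.
\]
Put $\delta=\la^{-1/(n+2)}$. Choose $b\geq0$ with integral one, supported within distance $\delta$ of $\theta_0$, and with $|b|_{C^2}\leq C\delta^{-n-1}$. Then $\int bI\,d\theta$ differs from $I(\theta_0)$ by at most $C\delta|W|_{C^1}$, and so
\[
|\msx W(\sigma)|\leq C(\delta+\la^{-1}\delta^{-n-1})|W|_{C^1}=2C\la^{-1/(n+2)}|W|_{C^1}.
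\]
Since $\sigma$ was arbitrary, Proposition \ref{prop-ray} gives \eqref{eq-key}. If $W\neq0$, then \eqref{eq-key} means that
\[
\la\leq\big(C|W|_{C^2}^2/\|W\|^2\big)^{n+2}.
\]
Any $\la_0\geq\la_1$ that exceeds the right hand side has the property stated in the theorem. \qed

\begin{remark}
Non-positive curvature entered only through the simplicity of $(M,g)$, which is an open condition in general, and through the function $\phi$. The proof thus applies to every simple manifold that carries a smooth function with positive definite Hessian. For simple manifolds without this assumption we refer to \cite{MSS}.
\end{remark}

\end{document}
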